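\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\h}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\fj}{\{f_j\}_{j\in J}}

\title{Operator representations of dual frames:\\ existence, localization, and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Gabor frame with a window in the Feichtinger algebra, over an arbitrary set of time-frequency shifts, can be enumerated so that it has a dual frame $\{T^kh\}_{k\in\Z}$ generated by one bounded invertible operator and one vector. The Gabor frame itself is never such an orbit. More generally, consider an overcomplete frame that is norm-bounded below and whose Gram matrix has uniformly summable rows. It has a dual of this form, in some enumeration, if and only if infinitely many of its elements can be removed without destroying the frame property. Up to isomorphism, one and the same dual frame serves in all cases, whatever the redundancy. The existence of such a dual is stable under small perturbations. Finally, we show that the characterization fails if summability of the rows is weakened to $p$-summability for all $p>1$.
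\end{abstract}

\section{Introduction}

We study frames $\fj$ for an infinite-dimensional complex Hilbert space $\h$ that can be enumerated by $\Z$ in such a way that
\begin{equation}\label{main}
f=\sum_{k\in\Z}\la f,f_k\ra\,T^kh,\qquad f\in\h,
\end{equation}
where $T$ is bounded and invertible and $\{T^kh\}_{k\in\Z}$ is a frame. We then say that $\fj$ has a \emph{dynamical dual}. Three lines of work lead to this notion.
\begin{itemize}
\item Frames generated by iterating an operator are the basic objects of dynamical sampling \cite{ACKM}. Christensen and Hasannasab \cite{CH} characterized the frames of the form $\{T^kf_0\}_{k\in\Z}$. For a frame of that form they also determined all duals that are orbits.
\item They asked whether an overcomplete Gabor frame can be ordered as an orbit \cite{CH2}. The known answers are negative. See Christensen, Hasannasab and Philipp \cite{CHP} for one-sided orbits, and Corso \cite{Corso} for two-sided orbits and two classes of lattice Gabor frames. For reconstruction by iteration, however, only the dual frame needs to be an orbit.
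\item Ashbrock and Powell \cite{AP} introduced dynamical duals in finite dimensions and proved that every redundant finite frame has one. The short proof in \cite{CRS} reorders the frame so that it begins with a basis. This route is closed in infinite dimensions: a Gabor frame with a well-localized window contains no Riesz basis \cite{AFK,GOR}.
\end{itemize}

We call a frame \emph{localized} if
\begin{equation}\label{loc}
\sup_{j\in J}\sum_{l\in J}|\la f_j,f_l\ra|<\infty .
\end{equation}
No geometry on $J$ is assumed. Our main result, Theorem \ref{char}, says that an overcomplete localized frame with $\inf_j\|f_j\|>0$ has a dynamical dual exactly when an infinite subfamily can be removed, leaving a frame. We know of no earlier general existence theorem for dynamical duals in infinite dimensions that goes beyond frames which are orbits themselves.

Section \ref{s2} contains this theorem and its consequences for Gabor and wavelet frames. The enumeration is constructed in Section \ref{s3}. Section \ref{s4} treats stability, and shows that \eqref{loc} is sharp in the scale of $\ell^p$-conditions and that one-sided orbits cannot be used. Two auxiliary results on matrices are proved in the appendix.

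The result has two limitations. The enumeration is far from any natural one, and we obtain no useful estimate for the bounds of the dual frame. Also, Gabor frames with arbitrary $L^2$-windows are not covered.

We now fix notation. The synthesis operator of $\fj$ is $U:\ell^2(J)\to\h$, $Uc=\sum c(j)f_j$. Its kernel is $N_U$, and $S=UU^*$ is the frame operator. Put
\[
R=\ran U^*=N_U^\perp,\qquad P=U^*S^{-1}U .
\]
Thus $P$ is the orthogonal projection onto $R$, and $P_{jj}=\la S^{-1}f_j,f_j\ra$. The frame is \emph{overcomplete} if $N_U\ne\{0\}$. We write $\delta_j$ for the unit vectors, $1_E$ for the coordinate projection onto $\ell^2(E)$, $\T$ for the right shift on $\ell^2(\Z)$, and $\dotplus$ for a direct sum that need not be orthogonal.

The dual frames that we construct are all isomorphic images of the following one.

\begin{ex}\label{half}
The functions $e^{2\pi ikx}$, $k\in\Z$, form a tight frame for $L^2(\frac18,\frac58)$, which is an orbit of multiplication by $e^{2\pi ix}$. The kernel of its synthesis operator is
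\[
M=\Big\{c\in\ell^2(\Z):\ \sum c(k)e^{2\pi ikx}=0\text{ a.e. on }(\tfrac18,\tfrac58)\Big\}.
\]
Restriction to the even integers maps $M$ isomorphically onto $\ell^2(2\Z)$. The orthogonal projections of $2\delta_0$ onto $M$ and $M^\perp$ are the sequences
\[
\sigma_k=e^{i\pi k/4}\,\frac{\sin(\pi k/2)}{\pi k/2}\qquad\text{and}\qquad\sigma'_k=(-1)^k\sigma_k .
\]
Both equal $1$ at $0$, vanish at the other even integers, and have squared norm $2$. Moreover $\sigma_{-k}=\overline{\sigma_k}$.
\end{ex}

\section{The representation $\{T^kh\}_{k\in\Z}$ of a dual frame}\label{s2}

We begin with the version for duals of the shift-invariance criterion in \cite[Theorem 2.3]{CH}.

\begin{lemma}\label{compl}
Let $M'\subset\ell^2(\Z)$ be a closed subspace. A frame $\{f_k\}_{k\in\Z}$ has a dual $\{T^kh\}_{k\in\Z}$, with $T$ bounded and invertible, whose synthesis operator has kernel $M'$, if and only if $\T M'=M'$ and $R\dotplus M'=\ell^2(\Z)$.
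\end{lemma}

\begin{proof}
The synthesis operator $V$ of such a dual satisfies $VU^*=I$ and $TV=V\T$. This gives both conditions. Conversely, let $V$ be the projection onto $R$ along $M'$, followed by $S^{-1}U$. Then $VU^*=I$ and $\ker V=M'$. Hence $TV=V\T$ defines a bounded invertible operator $T$, and $V\delta_k=T^kV\delta_0$ is a dual frame.
\end{proof}

Call a matrix \emph{sparse} if its entries are bounded and the number of nonzero entries per row and per column is bounded. Let $\A$ be the class of operator norm limits of sparse matrices, acting between $\ell^2$-spaces over any countable sets. On a fixed space this is the $C^*$-algebra studied by Manuilov \cite{Man}. The class is closed under sums, products, adjoints and continuous functional calculus. It contains the compact operators, and with $C$ it contains $C\oplus C\oplus\cdots$.

\begin{lemma}\label{PinA}
For a localized frame, $P$ belongs to $\A$ and is bounded on $\ell^p(J)$ for some $p\in(1,2)$.
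\end{lemma}

\begin{proof}
The Gram matrix $G=U^*U$ lies in $\A$ by Lemma \ref{sparsify}. If $A,B$ are frame bounds, then $P=\sum_{n\ge0}(I-G/B)^nG/B$. The $n$th term has norm at most $(1-A/B)^n$ on $\ell^2$, and at most $C^{n+1}$ on $\ell^1$ for some constant $C$. By the Riesz--Thorin theorem the series converges in norm on $\ell^p$ for all $p\le2$ close to $2$.
\end{proof}

This already shows why one has to pass to duals.

\begin{prop}\label{never}
An overcomplete localized frame is not of the form $\{T^kf_0\}_{k\in\Z}$, with $T$ bounded and invertible, in any enumeration. Neither is its canonical dual.
\end{prop}

\begin{proof}
In either case $P$ would commute with $\T$, so it would be a convolution operator whose symbol is a nonconstant indicator function. Take a sparse $C$ with $\|C-P\|<1/2$. A weak cluster point of the averages $\frac1N\sum_{n=1}^N\T^{-n}C\T^n$ is a convolution operator with kernel in $\ell^1$. Its symbol is continuous and at distance less than $1/2$ from that of $P$, which is impossible.
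\end{proof}

Below we use the following thinning principle. Given a bounded operator on $\ell^2(J)$, every infinite subset of $J$ has an infinite subset on which the off-diagonal part of the matrix has arbitrarily small Hilbert--Schmidt norm. This holds because each row and each column tends to zero. The next lemma is an instance of Pe\l czy\'nski's decomposition method.

\begin{lemma}\label{swindle}
Let $P_0\in\A$ be an orthogonal projection on $\ell^2(J)$ whose diagonal does not tend to zero. Then there is $W:\ell^2(J)\to\ell^2(\N)$ in $\A$ with $W^*W=P_0$ and $WW^*=I$.
\end{lemma}

\begin{proof}
By thinning, there is an infinite $E\subset J$ such that $C=P_0|_{\ell^2(E)}$ is bounded below. Then $C_1=C(C^*C)^{-1/2}$ is an isometry in $\A$, and $P_1=P_0-C_1C_1^*$ is a projection. Identify $E$ with $\N\times J$. For $x\in\ell^2(J)$, put $x_0=P_1x$ and $C_1^*x=(x_1,x_2,\dots)$, and let
\[
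Wx=\big(P_1x_{n-1}+(I-P_1)x_n\big)_{n\ge1}.
\]
This operator lies in $\A$, vanishes on $\ker P_0$, and maps $\ran P_0$ unitarily onto $\ell^2(\N\times J)$. Now enumerate $\N\times J$.
\end{proof}

Our existence theorem holds under two conditions that are weaker than what localization provides. It is proved in Section \ref{s3}.

\begin{thm}\label{general}
Assume that the frame $\fj$ satisfies the following conditions.
\begin{itemize}
\item[(A)] Some $W_1\in\A$ maps $R$ bijectively onto $\ell^2(\N)$.
\item[(B)] There are $p\in[1,2)$, indices $j_m\in J$, and vectors $u^m\in R$, $v^m\in N_U$ $(m\in\N)$ with $u^m(j_m)=v^m(j_m)=1$, such that $(u^m)$ and $(v^m)$ are bounded in $\ell^p(J)$ and tend to zero coordinatewise.
\end{itemize}
Then $J$ can be enumerated by $\Z$ so that $R\dotplus M=\ell^2(\Z)$, where $M$ is the space in Example \ref{half}.
\end{thm}

We can now state the main result. Riesz bases are left out, since their duals are orbits in every enumeration \cite[Corollary 2.4]{CH}. The equivalence of (ii) and (iii) goes back to \cite{BCHL1}.

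\begin{thm}\label{char}
Let $\fj$ be an overcomplete localized frame with $\inf_j\|f_j\|>0$. The following are equivalent.
\begin{itemize}
\item[(i)] The frame has a dynamical dual.
\item[(ii)] $\liminf_j\la S^{-1}f_j,f_j\ra<1$.
\item[(iii)] $\{f_j\}_{j\in J\setminus E}$ is a frame for $\h$ for some infinite set $E\subset J$.
\item[(iv)] There are an enumeration $\{f_k\}_{k\in\Z}$ and a bounded bijection $V:L^2(\frac18,\frac58)\to\h$ such that $\{V(e^{2\pi ikx})\}_{k\in\Z}$ is a dual frame.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (iv) implies (i). Assume (i), and let $M'$ be as in Lemma \ref{compl}. Then $M'\neq\{0\}$, and $I-P$ is bounded below on $M'$. If $P_{kk}\to1$, then $(I-P)\delta_k\to0$, and hence $(I-P)\T^nc\to0$ for every $c\in\ell^2(\Z)$. This is impossible for $0\ne c\in M'$, so (ii) holds.

A set $E$ can be removed exactly when $\|1_EP\|<1$, that is, when $\|1_EP1_E\|<1$. By thinning, (ii) and (iii) are equivalent.

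Assume (ii). Since $P_{jj}\ge\|f_j\|^2/\|S\|$, there are distinct $j_m$ for which $\tau_m=P_{j_mj_m}$ stays in a compact subset of $(0,1)$. Lemmas \ref{PinA} and \ref{swindle} give (A). Lemma \ref{PinA} also gives (B), with
\[
u^m=P\delta_{j_m}/\tau_m,\qquad v^m=(I-P)\delta_{j_m}/(1-\tau_m).
\]
By Theorem \ref{general} and Lemma \ref{compl}, some enumeration has a dual whose synthesis operator has kernel $M$. Two frames with the same kernel differ by a bounded bijection, so (iv) follows.
\end{proof}

Thus $T$ in \eqref{main} can always be taken similar to one fixed unitary operator, and $\{T^{2k}h\}_{k\in\Z}$ is then a Riesz basis. The density of the given frame plays no role. In the next statement, $T_a$ is translation by $a$ and $E_b$ is multiplication by $e^{2\pi ib\cdot x}$.

\begin{cor}\label{gabor}
Let $g$ belong to the Feichtinger algebra $M^1(\R^d)$, and let $\Lambda\subset\R^{2d}$ be any set such that $\{E_bT_ag\}_{(a,b)\in\Lambda}$ is a frame for $L^2(\R^d)$. Then this frame has a dynamical dual.
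\end{cor}

\begin{proof}
The number of points of $\Lambda$ per unit cube is bounded \cite{CDH}. The suprema of $|\la g,E_bT_ag\ra|$ over the integer unit cubes are summable \cite[Chapter 12]{Gr}. So the frame is localized. The lower Beurling density of $\Lambda$ is strictly larger than $1$ \cite{AFK,GOR}, and every Gabor frame of density larger than $1$ has an infinite removable subfamily \cite{BCHL2}.
\end{proof}

\begin{cor}
Let $\psi\in C^1(\R)$ have compact support and mean zero. If the functions $\psi_{j,k}(x)=2^{j/2}\psi(2^jx-k)$, $j,k\in\Z$, form a frame for $L^2(\R)$, then this frame has a dynamical dual.
\end{cor}

\begin{proof}
For $l\ge0$ we have $|\la\psi_{j,k},\psi_{j+l,k'}\ra|\le C2^{-3l/2}$. The inner product is nonzero for $O(2^l)$ values of $k'$ when $k$ is fixed, and for $O(1)$ values of $k$ when $k'$ is fixed. So the frame is localized. If it is not a Riesz basis, then $\la S^{-1}\psi_{j,k},\psi_{j,k}\ra<1$ for some $j,k$. This number does not depend on $j$, because $S$ commutes with dyadic dilation. Hence (ii) holds.
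\end{proof}

\begin{ex}
The tight frame $\{E_{m/3}T_n\chi_{[0,1]}\}_{m,n\in\Z}$, used in \cite{CH} to exhibit an unbounded representing operator, is not localized. It contains an orthonormal basis, so (A) holds with a coordinate projection. Also $P_{jj}=1/3$, and the columns of $P$ are bounded in $\ell^{3/2}$, so (B) holds. Hence this frame has a dynamical dual as well.
\end{ex}

\section{Construction of the enumeration}\label{s3}

Throughout this section we assume (A) and (B). Let $Z=J\sqcup\Z$. We call the points of $J$ \emph{black} and those of $\Z$ \emph{white}, and put
\[
K=R\oplus M\subset\ell^2(Z),\qquad K^\perp=N_U\oplus M^\perp .
\]
An \emph{edge} is a pair $(x,y)$ of a black and a white point. A \emph{matching} is a set $\mu$ of disjoint edges, and we write $\partial_\mu c=(c(x)-c(y))_{(x,y)\in\mu}$. Theorem \ref{general} asserts that there is a matching $\mu$ covering $Z$ for which $\partial_\mu:K\to\ell^2(\mu)$ is bijective.

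We build $\mu$ in two rounds. The first round consists of infinitely many finite pieces. The equations $c(x)=c(y)$ on such a piece make a few unmatched points behave almost like the terminals of an adder, a splitter, and so on. The second round wires these terminals into a linear network. One part of the network forces the errors of all the pieces to vanish, and the other part imposes the equations that are still missing.

\subsection{Devices}

We first work in an ideal model, in which both colours carry copies of $M$. Let $q\in(p,2)$. A \emph{line} is a copy of $\Z$ that is entirely black or entirely white. A \emph{device} is a countable disjoint union of lines with a matching that covers all but finitely many points. The uncovered points are the \emph{terminals}, and they are divided into \emph{inputs} and \emph{outputs}.

A \emph{primal signal} is an $\ell^q$-function on the device that belongs to $M$ on every line and takes equal values at the two ends of every edge. A \emph{dual signal} is an $\ell^q$-function that belongs to $M^\perp$ on every line and takes opposite values at the two ends of every edge. The device \emph{realizes} a matrix $\Phi$ if
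\begin{itemize}
\item for every $x$, some primal signal equals $x$ on the inputs and $\Phi x$ on the outputs;
\item for every $y$, some dual signal equals $-\Phi^*y$ on the inputs and $y$ on the outputs.
\end{itemize}
If outputs of one device are joined by edges to inputs of another, the signals can be concatenated, and the new device realizes the composed map. If a device realizes a scalar $z\ne0$, then exchanging input and output gives a device realizing $1/z$.

A \emph{sink} is a device whose only terminal is an input, and which has a primal signal equal to $1$ there. A \emph{ground} is a device whose only terminal is an output, and which has a dual signal equal to $1$ there. They realize the zero maps $\C\to\{0\}$ and $\{0\}\to\C$.

\begin{lemma}\label{sink}
If $q$ is close enough to $2$, there are sinks and grounds with a terminal of either colour.
\end{lemma}

\begin{proof}
Let $\rho=|\sigma_1|=2/\pi$. The linear combination $a$ of $\sigma$ and $\T\sigma$ with prescribed values $a_0,a_1$ satisfies
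\begin{equation}\label{two}
\|a\|_2^2=2\,\frac{|a_0|^2+|a_1|^2-2\operatorname{Re}(\sigma_1a_0\overline{a_1})}{1-\rho^2}.
\end{equation}
Indeed, $\la a,\T^k\sigma\ra=2a_k$, so one only has to invert a $2\times2$ matrix.

Form a \emph{cell} from two lines of opposite colours by joining the points $-1,1$ of the first to the points $0,1$ of the second, respectively. The point $0$ of the first line is the \emph{root}, and the other unmatched points are \emph{free}. Put $\sigma$ on the first line, and on the second put the vector $a$ with $a_0=\sigma_{-1}$ and $a_1=\sigma_1$. Since $\rho<1/\sqrt2$, we have
\[
\operatorname{Re}(\sigma_1a_0\overline{a_1})=\rho^3/\sqrt2>\rho^4 .
\]
So \eqref{two} gives $\|a\|_2^2<4\rho^2$, and the sum of the squared moduli at the free points is
\[
(1-2\rho^2)+(\|a\|_2^2-2\rho^2)<1 .
\]
Both sequences are $O(1/|k|)$. For $q$ near $2$, the sum $\theta$ of the $q$th powers of these moduli is therefore also less than $1$.

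Join each free point to the root of a new, suitably coloured cell, carrying the above function multiplied by the value at that point. Repeat this indefinitely. The $n$th generation contributes a constant times $\theta^n$ to the $q$th power of the norm. We have obtained a sink.

For a ground, join $1,-1$ to $0,1$, respectively. Put $\sigma'$ on the first line. On the second put the combination of $\sigma'$ and $\T\sigma'$ with $a_0=-\sigma'_1$ and $a_1=-\sigma'_{-1}$. Formula \eqref{two} holds with $\sigma'$ in place of $\sigma$, and
\[
\operatorname{Re}(\sigma'_1a_0\overline{a_1})=\operatorname{Re}(-\rho^3e^{3\pi i/4})=\rho^3/\sqrt2 .
\]
Now argue as before, changing sign across each new edge.
\end{proof}

Quotients of odd integers are dense in $\R$. We can therefore fix $q\in(p,2)$ such that Lemma \ref{sink} applies and
\[
\beta:=2^{-1/q}=m'/m
\]
with odd positive integers $m,m'$. Note that $\beta>1/2$ and $2/\pi<\lambda:=\sqrt2\beta<1$.

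\begin{lemma}\label{devices}
There are devices with white inputs and black outputs that realize
\[
x\mapsto(\beta x,\beta x),\qquad (x,x')\mapsto\beta(x+x'),\qquad x\mapsto i^\nu\beta x\quad(\nu=0,1,2,3).
\]
There is also a device with black input and black output that realizes $\sigma_1$.
\end{lemma}

\begin{proof}
On a line of either colour, choose finitely many even points $k$ as inputs and finitely many odd points $l$ as outputs. Attach a sink to every remaining odd point and a ground to every remaining even point. The vector $\T^k\sigma$ vanishes where grounds are attached, so it extends to a primal signal. The vector $\T^l\sigma'$ vanishes where sinks are attached, so it extends to a dual signal. Since $\sigma'_{k-l}=-\overline{\sigma_{l-k}}$, the device realizes the matrix $(\sigma_{l-k})_{l,k}$. This proves the last assertion.

A white device for $\sigma_1$ followed by a black device for $1/\sigma_{-1}$ realizes the scalar $i$, with white input and black output. Next take white devices for the column $(\sigma_m,\sigma_{-m})^{\mathsf T}$, the row $(\sigma_m,\sigma_{-m})$ and the scalar $\sigma_m$. Follow each output by a black device for $1/\sigma_{m'}$. Each quotient $\sigma_{\pm m}/\sigma_{m'}$ is $\beta$ times a power of $i$, and these powers can be adjusted by attaching copies of the device for $i$.
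\end{proof}

We call these devices the \emph{splitter}, the \emph{adder}, the four \emph{rotators} and the \emph{converter}. Together with the white ground they are the eight \emph{elementary devices}. They have $8$ inputs and $9$ outputs in total, and their matrices have norm at most $\lambda$.

\subsection{Networks}

Let $O$ be a countable set of coloured points, infinitely many of them white. Take a countably infinite supply of each elementary device. Let $\In$ and $\Out$ be the sets of all inputs and outputs, and let $\Gr\subset\Out$ be the set of terminals of the grounds. Let $\Phi:\ell^2(\In)\to\ell^2(\Out)$ be the direct sum of the matrices, so that $\|\Phi\|\le\lambda$.

A \emph{network} on $O$ is a matching covering $O\sqcup\In\sqcup\Out$ in which every input is joined to a point of $O$ or of $\Out\setminus\Gr$, and every point of $\Gr$ is joined to a point of $\Out\setminus\Gr$. Copying values along these three kinds of edges defines contractions
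\[
\Pi_0:\ell^2(O)\to\ell^2(\In),\quad \Pi:\ell^2(\Out)\to\ell^2(\In),\quad \Pi_1:\ell^2(\Out)\to\ell^2(\Gr).
\]
The \emph{transfer operator} of the network is
\[
\Theta=\Pi_1\Phi\Gamma\Pi_0,\qquad\text{where }\Gamma=(I-\Pi\Phi)^{-1},\quad\|\Gamma\|\le(1-\lambda)^{-1}.
\]
By the Neumann series, $\Theta_{tz}$ is the sum, over all directed paths from $z$ to the ground $t$, of the products of the matrix entries met along the path.

\begin{lemma}\label{network}
There is an absolute constant $\kappa\in(0,1)$ with the following property. Let $(\Theta_{tz})$ be a matrix with countably infinitely many rows and with columns indexed by $O$. Suppose that there are numbers $\alpha_{tz},\alpha'_{tz}\ge0$ with
\[
|\Theta_{tz}|\le\kappa\,\alpha_{tz}\alpha'_{tz},\qquad\sup_t\sum_z\alpha_{tz}^q\le1,\qquad\sup_z\sum_t(\alpha'_{tz})^q\le1 .
\]
Then $\Theta$ is the transfer operator of a network whose grounds are labelled by the rows.
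\end{lemma}

\begin{proof}
Join every white $z\in O$ to a converter and use its output in place of $z$. It remains to produce the entries $w_{tz}$, equal to $\Theta_{tz}/\sigma_1$ for white $z$ and to $\Theta_{tz}$ for black $z$.

Given $w\ne0$, choose $n\in\Z$ with $\beta|w|<\beta^n\le|w|$, and a power $i^\nu$ whose argument differs from that of $w$ by at most $\pi/4$. Then $|w-i^\nu\beta^n|\le\frac45|w|$. Iterating, we write each nonzero $w_{tz}$ as a finite or infinite sum
\[
w_{tz}=\sum_{l\ge1}i^{\nu_l}\beta^{n_l},\qquad 2^{-n_l}=\beta^{qn_l}\le(\tfrac45)^{l-1}|w_{tz}|^q .
\]
To the term with index $(t,z,l)$ we assign the positive integers
\[
d=\big\lceil\log_2(2l^2\alpha_{tz}^{-q})\big\rceil,\qquad d'=\big\lceil\log_2(2l^2(\alpha'_{tz})^{-q})\big\rceil .
\]
Then $2^{d+d'-n_l}\le16\,l^4(\frac45)^{l-1}(2\kappa)^q<1$ for all $l$, if $\kappa$ is small. Thus $n_l>d+d'$. Moreover, $\sum_{z,l}2^{-d}\le1$ for each $t$, and $\sum_{t,l}2^{-d'}\le1$ for each $z$.

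Fix $z$. By Kraft's theorem \cite[Theorem 5.2.2]{CT} there are binary codewords, one of length $d'$ for each term $(t,z,l)$, none of which is a prefix of another. Place a splitter at every binary word that does not begin with a codeword, connect these as a binary tree, and join $z$ to the root. The outputs that remain free correspond to the codewords. In the same way, for each $t$ build a tree of adders with one free input at depth $d$ for each term $(t,z,l)$, and join its root to the ground $t$.

Connect the free output and the free input belonging to $(t,z,l)$ by a chain of $n_l-d-d'$ rotators with total phase $i^{\nu_l}$. The paths from $z$ to $t$ now give exactly the terms of $w_{tz}$. Finally, add infinitely many rotators of each kind, each with its output joined to its own input. Then every kind of device is used infinitely often.
\end{proof}

\subsection{Placing the devices in $Z$}

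We next use (B) to find good approximations of the devices inside $Z$.

\begin{lemma}\label{place}
Let $\eta>0$. There are disjoint finite sets $Z_1,Z_2,\ldots\subset Z$, whose union omits infinitely many even integers, and a matching $\mu_1$ inside this union, with the following properties. Each $Z_n$ contains a copy of the terminals of the eight elementary devices, with the correct colours and not covered by $\mu_1$. Define $\In$, $\Out$ and $\Phi$ from these copies. Let $O$ be the set of points of $Z$ that are neither terminals nor covered by $\mu_1$, and put
\[
D^\pm c=\Big(\big(c(x)\pm c(y)\big)_{(x,y)\in\mu_1},\ c|_{\In},\ c|_{\Out}\Big),\qquad c\in\ell^2(Z).
\]
Then there are operators $X^\pm\in\A$ such that:
\begin{itemize}
\item[(i)] $D^\pm X^\pm=I$, $\ran X^-\subset K$ and $\ran X^+\subset K^\perp$.
\item[(ii)] $1_{Z\setminus\bigcup Z_n}X^-$ is compact.
\item[(iii)] For a terminal $t\in Z_n$, the vector
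\[
a^t=X^-(0,\delta_t,\Phi\delta_t)\ \ (t\in\In)\quad\text{or}\quad b^t=X^+(0,-\Phi^*\delta_t,\delta_t)\ \ (t\in\Out)
\]
has $\ell^q$-norm at most $\eta$ on $O\cap Z_n$ and at most $2^{-n}\eta$ on $Z\setminus Z_n$.
\end{itemize}
\end{lemma}

The norms of $X^\pm$ may be very large. Only the particular vectors in (iii) need to be small on $O$.

\begin{proof}
\emph{Step 1: stars.} List distinct points $x_m(0)=j_m,x_m(1),x_m(2),\dots$ of $J$ that cover the supports of $u^m$ and $v^m$, so that $|u^m|+|v^m|$ is nonincreasing from $x_m(1)$ on. Its value at $x_m(l)$ is then $O(l^{-1/p})$, uniformly in $m$. After passing to a subsequence, $u^m\circ x_m$ and $v^m\circ x_m$ converge in $\ell^q$ to sequences $u$ and $v$ with $u(0)=v(0)=1$.

Let $\Sigma$ be the union of the supports of $u$ and $v$. For each $l\in\Sigma$, the point $x_m(l)$ eventually leaves every finite subset of $J$, because $u^m,v^m\to0$ coordinatewise. A \emph{star} is a black copy of $\Sigma$, with \emph{centre} $0$.

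On a disjoint union of stars and white lines, a \emph{primal vector} is an $\ell^q$-function that is a multiple of $u$ on each star and lies in $M$ on each line. \emph{Dual vectors} are defined likewise with $v$ and $M^\perp$. For an injection $\iota$ of a finite set into $Z$, let $\iota_*a$ denote the function that equals $a\circ\iota^{-1}$ on the range of $\iota$ and vanishes elsewhere. We need the following fact.

\begin{itemize}
\item[$(*)$] Let $\Delta$ be a union of finitely many stars and white lines, carrying finitely many given primal and dual vectors. Let $F\subset\Delta$ and $Z_0\subset Z$ be finite, and let $\varepsilon>0$. There is a colour-preserving injection $\iota$ of a finite set containing $F$ into $Z\setminus Z_0$ such that $\iota_*$ takes the given primal vectors to within $\ell^q$-distance $\varepsilon$ of $K$, and the given dual vectors to within $\ell^q$-distance $\varepsilon$ of $K^\perp$.
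\end{itemize}
For one line, truncate and translate far away. For one star, truncate and take $\iota=x_m$ with $m$ large. In general, treat the components one after another and add the results.

\emph{Step 2: a finite model.} Take the disjoint union of the eight elementary devices, with matrix $\Phi_0$. For each input $t$ fix a primal signal with terminal values $(\delta_t,\Phi_0\delta_t)$. For each output $t$ fix a dual signal with terminal values $(-\Phi_0^*\delta_t,\delta_t)$.

Replace every black line by stars $\Sigma_k$, $k\in\Z$, and white lines $L_l$, $l\in\Sigma\setminus\{0\}$. Join the point $l$ of $\Sigma_k$ to the point $k$ of $L_l$, and let the centre of $\Sigma_k$ take over the role of the point $k$ of the old line. A primal signal that was $a$ on the old line becomes $a(k)u$ on $\Sigma_k$ and $u(l)a$ on $L_l$. A dual signal that was $b$ becomes $b(k)v$ on $\Sigma_k$ and $-v(l)b$ on $L_l$. Our $17$ signals are now primal and dual vectors. They keep their terminal values and still take equal, respectively opposite, values across all edges.

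Choose a finite set $\mu_0$ of edges so large that these vectors have $\ell^q$-norm at most $\eta/2$ outside the set $F$ of terminals and endpoints of $\mu_0$. Let $\Delta$ be the union of the stars and lines that meet $F$, and restrict the vectors to $\Delta$. Define $D_0^\pm$ on $\Delta$ like $D^\pm$, using $\mu_0$. These maps take values in a finite-dimensional space.

The map $D_0^-$ is surjective on primal vectors. Indeed, the black terminals are centres of distinct stars, so their values can be prescribed. After that, the values at all white points of $F$ can be prescribed freely. The reason is that $M\cap\ell^q$ is dense in $M$, and $M^\perp$ contains no nonzero finitely supported vector. Similarly, $D_0^+$ is surjective on dual vectors.

Choose linear right inverses $\xi^-$ and $\xi^+$ of these maps, with values in the primal and dual vectors. We may require that they send the data $(0,\delta_t,\Phi_0\delta_t)$, respectively $(0,-\Phi_0^*\delta_t,\delta_t)$, to our $17$ vectors, since each of these two families of data is linearly independent.

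\emph{Step 3: infinitely many copies.} Let $0<\delta\le1/4$. Apply $(*)$ repeatedly to bases of $\ran\xi^\pm$. This gives injections $\iota_n$ with disjoint ranges $Z_n$, such that $\iota_{n*}\xi^-$ and $\iota_{n*}\xi^+$ differ from linear maps into $K$ and $K^\perp$ by at most $2^{-n}\delta$ in the $\ell^q$ operator norm. At each step we also reserve a new even integer, to be avoided by all the $Z_n$. Let $\mu_1=\bigcup_n\iota_n(\mu_0)$, and use the images of the terminals.

We drop the sign $\pm$. Let $X_0=\bigoplus_n\iota_{n*}\xi$. Then $X_0\in\A$ and $DX_0=I$. By construction there is $Y$, of $\ell^q$ operator norm at most $2^{-n}\delta$ on the $n$th block, such that $X_0+Y$ maps into $K$, respectively $K^\perp$. On $\ell^q$ we have $\|DY\|\le2\delta$, so we can put
\[
X=(X_0+Y)(I+DY)^{-1}.
\]
Then $DX=I$, $\|X\|\le2(\|\xi\|+1)$ and $X-X_0=(I-XD)Y$. Hence $X-X_0$ has norm at most $C2^{-n}\delta$ on the $n$th block, with $C$ independent of $\delta$. The blocks have a fixed finite dimension, so $X-X_0$ extends to a compact operator on $\ell^2$. This proves $X\in\A$, (i) and (ii). For small $\delta$, (iii) follows from the choice of $\mu_0$.
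\end{proof}

\subsection{Proof of Theorem \ref{general}}

Put
\[
\gamma=2+(1-\lambda)^{-1},\qquad\eta=\kappa/(72\gamma),
\]
and apply Lemma \ref{place}. By (i), $\partial_{\mu_1}$ maps $K$ onto $\ell^2(\mu_1)$. Let $K_1\subset K$ be its kernel. It suffices to find a network $\mu_2$ on $O$, using the terminals in the sets $Z_n$, such that $\partial_{\mu_2}$ is bijective on $K_1$. Then $\mu=\mu_1\cup\mu_2$ is the required matching. For $c\in K_1$ we write
\[
c_O=1_Oc,\qquad s=c|_{\In},\qquad e=c|_{\Out}-\Phi s .
\]
Thus $e$ records the errors made by the devices.

\emph{Step 1: the values on $O$ determine $c$.} Let $c\in K_1$. Since $b^t\in K^\perp$ takes opposite values across the edges of $\mu_1$, we have $0=\la c,b^t\ra=e(t)+\la c_O,b^t\ra$. Therefore
\begin{equation}\label{err}
e=\mathcal Ec_O,\qquad\mathcal E_{tz}=-\overline{b^t(z)}\quad(t\in\Out,\ z\in O).
\end{equation}
Similarly, for any $b\in\ell^2(Z)$ the vector $b'=(I-X^+D^+)b$ satisfies $D^+b'=0$ and $b-b'\in K^\perp$. Hence $\la c,b\ra=\la c,b'\ra=\la c_O,b'\ra$, that is,
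\begin{equation}\label{obs}
c=(I-X^+D^+)^*c_O .
\end{equation}

\emph{Step 2: coordinates on $K_1$.} Let $\pi$ be the direct sum of $W_1$ from (A) and the restriction from $\Z$ to $2\Z$. Then $\pi\in\A$, and $\pi$ maps $K$ isomorphically onto $\ell^2(\N\sqcup2\Z)$. The operator $H=\pi X^-\in\A$ is bounded below, so
\[
P_0=I-H(H^*H)^{-1}H^*
\]
is an orthogonal projection in $\A$. By (ii), $H^*\delta_k\to0$ along the reserved even integers $k$. So Lemma \ref{swindle} gives $W_2\in\A$ with $W_2^*W_2=P_0$ and $W_2W_2^*=I$.

The operator $W_2\pi$ maps $K$ onto $\ell^2(\N)$ with kernel $\ran X^-$. By (i), the pair $(D^-,W_2\pi)$ is therefore bijective on $K$. Put $W=W_2\pi(I-X^+D^+)^*|_{\ell^2(O)}$, which lies in $\A$. In view of \eqref{obs},
\[
c\mapsto(e,s,w),\qquad w=Wc_O,
\]
is an isomorphism of $K_1$ onto $\ell^2(\Out)\oplus\ell^2(\In)\oplus\ell^2(\N)$.

On the subspace $e=0$ we can thus write $c_O=Ls+L'w$ with bounded $L,L'$, where $Ls=1_OX^-(0,s,\Phi s)$. The columns of $L$ are the vectors $1_Oa^t$, eight for each $n$. So (iii) gives $\|L\|\le2\sqrt8\,\eta\le1/(2\gamma)$. For every network we have $\|\Gamma\Pi_0\|\le\gamma$. Consequently the map
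\[
(s,w)\mapsto\big(w,\ s-\Gamma\Pi_0(Ls+L'w)\big)
\]
is invertible, with a bound for the inverse that does not depend on the network. We can therefore fix a sparse $W'$ so close to $W$ that, \emph{for every network},
\begin{equation}\label{inner}
c\mapsto\big(W'c_O,\ s-\Gamma\Pi_0c_O\big)\quad\text{is bijective on }\{c\in K_1:e=0\}.
\end{equation}

\emph{Step 3: choice of the network.} We claim that, for small $\varepsilon>0$, Lemma \ref{network} applies to
\[
\Theta=\begin{pmatrix}\gamma\mathcal E\\ \varepsilon W'\end{pmatrix},
\]
whose rows are indexed by $\Out\sqcup\N$. For $t\in\Out\cap Z_n$, put $\alpha'_{tz}=1/36$ if $z\in Z_n$ and $\alpha'_{tz}=2^{-n}/36$ otherwise. Put $\alpha_{tz}=|b^t(z)|/(72\eta\,\alpha'_{tz})$. Then $|\gamma\mathcal E_{tz}|=\kappa\alpha_{tz}\alpha'_{tz}$, and $\sum_z\alpha_{tz}^q\le1$ by (iii). Each $Z_n$ contains nine outputs, so $\sum_{t\in\Out}\alpha'_{tz}\le1/2$.

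Suppose that $W'$ has at most $d$ nonzero entries in each row and column. In the remaining rows take $\alpha_{tz}=\alpha'_{tz}=1/(2d)$ on the support of $W'$, and zero elsewhere. All the conditions then hold once $\varepsilon$ is small.

Let $\mu_2$ be the resulting network. It uses a countably infinite number of devices of each kind, so we can identify its devices, kind by kind, with the copies in the sets $Z_n$.

\emph{Step 4: bijectivity.} Up to the signs of its coordinates, $\partial_{\mu_2}c$ is the pair
\[
s-\Pi(\Phi s+e)-\Pi_0c_O,\qquad\Pi_1(\Phi s+e)-e|_{\Gr}.
\]
Multiply the first component by $\Gamma$, and subtract $\Pi_1\Phi$ times the result from the second. These invertible operations give
\[
s-\Gamma\Pi e-\Gamma\Pi_0c_O,\qquad\Theta c_O+Ne,
\]
where $Ne=\Pi_1\Phi\Gamma\Pi e+\Pi_1e-e|_{\Gr}$. Note that $\|N\|\le\lambda/(1-\lambda)+2=\gamma-1$.

Split $N$ into $N_1$ and $N_2$ according to the two groups of rows of $\Theta$. By \eqref{err}, our map has become
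\[
c\mapsto\big((\gamma I+N_1)e,\quad\varepsilon W'c_O+N_2e,\quad s-\Gamma\Pi e-\Gamma\Pi_0c_O\big).
\]
The first component is an invertible function of the coordinate $e$ alone. On the subspace $e=0$, the other two components form a bijection by \eqref{inner}. Hence the map is bijective on $K_1$. \qed

\section{Stability and sharpness}\label{s4}

It was shown in \cite[Section 4]{CH} that an arbitrarily small perturbation of the synthesis operator can destroy the property of being an orbit. Having a dynamical dual is more robust.

\begin{prop}
Assume \eqref{main}, and let $B'$ be an upper bound for the frame $\{T^kh\}_{k\in\Z}$. Suppose that, for some $\varepsilon<1/\sqrt{B'}$,
\[
\Big\|\sum c_k(f_k-g_k)\Big\|\le\varepsilon\Big(\sum|c_k|^2\Big)^{1/2}
\]
for all finite sequences $\{c_k\}$. Then $\{g_k\}_{k\in\Z}$ is a frame. It has a dynamical dual in the same enumeration, generated by an operator similar to $T$.
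\end{prop}

\begin{proof}
Let $V$ and $U_1$ be the synthesis operators of $\{T^kh\}$ and $\{g_k\}$. Then $C=VU_1^*$ satisfies $\|I-C\|\le\varepsilon\sqrt{B'}<1$. Hence $\{g_k\}$ and $\{(C^{-1}TC)^kC^{-1}h\}$ are dual frames.
\end{proof}

Negative powers of $T$ are essential in our results.

\begin{prop}
A frame satisfying (B) has no dual $\{T^kh\}_{k\ge0}$ with $T$ bounded, in any enumeration.
\end{prop}

\begin{proof}
The kernel $M'$ of the synthesis operator of such a dual would be a nonzero complement of $R$, invariant under the one-sided shift. By Beurling's theorem, $M'=\varphi H^2$ with $\varphi$ inner. So
\[
\operatorname{dist}(\delta_k,M')^2=1-\sum_{l=0}^k|\widehat\varphi(l)|^2\to0 .
\]
Up to any prescribed $\ell^2$-error, $u^m$ has a bounded number of nonzero entries, and their positions tend to infinity. Hence $\operatorname{dist}(u^m,M')\to0$. Since $u^m\in R$ and $\|u^m\|\ge1$, this is a contradiction.
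\end{proof}

Finally, the exponent in \eqref{loc} cannot be raised. In particular, the finite-dimensional theorem of Ashbrock and Powell does not extend to all frames satisfying condition (iii) of Theorem \ref{char}, even if reordering is allowed.

\begin{thm}\label{counter}
There is a Parseval frame $\fj$ without a dynamical dual such that $1/2\le\|f_j\|^2\to1/2$ and
\[
\sup_j\sum_l|\la f_j,f_l\ra|^p<\infty\qquad\text{for every }p>1 .
\]
\end{thm}

\begin{proof}
Take the isometries $X_n:\C^{k_n}\to\C^n$, $n\ge n_0$, from Lemma \ref{random}. Let
\[
J=\{(n,j,\pm):n\ge n_0,\ 1\le j\le n\},
\]
and let $Y_n=2^{-1/2}(X_n,-X_n)$ map $\C^{k_n}$ into the $n$th block of $\ell^2(J)$. Let $P_0$ be the projection onto the sequences that do not depend on the sign. Put $P_1=\sum_nY_nY_n^*$ and $P=P_0+P_1$. The vectors $f_j=P\delta_j$ form a Parseval frame for $R=\ran P$, with Gram matrix $P$. The entries of the $n$th block of $P_1$ are $O(n^{-1}\log^2n)$, which gives the stated estimates.

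Suppose that there is a dynamical dual, and identify $J$ with $\Z$ accordingly. Let $Q$ be the orthogonal projection onto $(M')^\perp$, with $M'$ as in Lemma \ref{compl}. Then $Q$ is a convolution operator that maps $R$ isomorphically onto $\ran Q$. So there is $c>0$ with $\|Qy\|\ge c\|y\|$ for $y\in R$, and $\theta=\|Q(I-P)\|<1$.

Put $C_m=(Q(I-P_0))^m$. For $y\in\ran P_1$, induction gives $C_my\in Q(y+\ran P_0)$ for $m\ge1$. Hence
\begin{equation}\label{low}
\|C_my\|\ge c\|y\|,\qquad y\in\ran P_1 .
\end{equation}

Consider the seminorms
\[
|C|_1=\limsup_j\|C\delta_j\|,\qquad|C|_2=\limsup_nk_n^{-1/2}\|CY_n\|_{HS}.
\]
Both satisfy $|C'C|\le\|C'\|\,|C|$. Let $\mathcal P$ be the linear span of the permutation matrices. It is an algebra containing $P_0$ and $\T$. Let $\mathcal B$ be the set of bounded operators that can be approximated from $\mathcal P$ in the seminorm $|\cdot|_1+|\cdot|_2$.

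For a bounded convolution operator $L$ and a permutation matrix $\Pi$, both seminorms of $L\Pi$ are at most $\sqrt2\|L\delta_0\|$, by Lemma \ref{random}(b). Truncating the kernel of $Q$ therefore shows that $Q\mathcal P\subset\mathcal B$. It follows that $Q\mathcal B\subset\mathcal B$ and $P_0\mathcal B\subset\mathcal B$, so all $C_m$ lie in $\mathcal B$. Next,
\begin{equation}\label{semi}
|C|_2\le\sqrt2\,|C|_1\quad\text{and}\quad|P_1C|_1=0,\qquad C\in\mathcal B .
\end{equation}
It suffices to check this for $C\in\mathcal P$. The second claim holds because $P_1\delta_j\to0$. For the first, let $C'$ be the restriction of $C$ to one half of the $n$th block. The matrix $C'^*C'$ has $O(n)$ nonzero entries, all bounded. So Lemma \ref{random}(a) gives
\[
\|C'X_n\|_{HS}^2=\operatorname{tr}(C'^*C'X_nX_n^*)=\frac{k_n}n\sum_{j=1}^n\|C'\delta_j\|^2+o(k_n).
\]
The triangle inequality for the two halves proves the claim.

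Since $I-P_0=(I-P)+P_1$, \eqref{semi} yields $|C_{m+1}|_1\le\theta|C_m|_1$. Together with \eqref{low} we get $c\le|C_m|_2\le\sqrt2\,\theta^m$ for all $m$, a contradiction.
\end{proof}

\appendix
\section*{Appendix: auxiliary results on matrices}
\setcounter{section}{1}\setcounter{thm}{0}

\noindent{\bf 1)} The first lemma is a spectral sparsification result in the spirit of \cite{BSS}. We derive it from the following theorem of Kyng, Luh and Song \cite{KLS}. Let $\xi_1,\dots,\xi_N$ be independent real random variables with finite support, and let $y_1,\dots,y_N\in\C^n$. Then some outcome satisfies
\[
\Big\|\sum(\xi_\nu-\mathbb E\xi_\nu)y_\nu y_\nu^*\Big\|\le4\Big\|\sum\operatorname{Var}(\xi_\nu)(y_\nu y_\nu^*)^2\Big\|^{1/2}.
\]

\begin{lemma}\label{sparsify}
A matrix $G$ with bounded absolute row and column sums belongs to $\A$.
\end{lemma}

\begin{proof}
Assume that the sums are at most $1$, let $0<\varepsilon<1$, and first suppose that $G$ is finite. Write $G_{jl}=|G_{jl}|\zeta_{jl}$ with $|\zeta_{jl}|=1$, and put $y_{jl}=\delta_j\oplus\overline{\zeta_{jl}}\delta_l$. Let $\xi_{jl}$ round $|G_{jl}|$ randomly to one of the two neighbouring multiples of $\varepsilon$, with mean $|G_{jl}|$. Its variance is at most $\varepsilon|G_{jl}|$.

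We have $\|y_{jl}\|^2=2$ and $\|\sum|G_{jl}|y_{jl}y_{jl}^*\|\le2$. So for some outcome
\[
\Big\|\sum(\xi_{jl}-|G_{jl}|)y_{jl}y_{jl}^*\Big\|\le8\sqrt\varepsilon .
\]
The upper right block shows that $G'=(\xi_{jl}\zeta_{jl})$ satisfies $\|G-G'\|\le8\sqrt\varepsilon$. The diagonal shows that the absolute row and column sums of $G'$ are at most $9$. Hence each row and column has at most $9/\varepsilon$ nonzero entries. For infinite $G$, apply this to finite sections and pass to an entrywise convergent subsequence.
\end{proof}

\noindent{\bf 2)} The second lemma supplies the subspaces used in Theorem \ref{counter}. For an injection $x:\{1,\dots,n\}\to\Z$, let $x_*:\C^n\to\ell^2(\Z)$ be the induced isometry.

\begin{lemma}\label{random}
Let $k=k_n=\lceil\log^2n\rceil$. For large $n$ there are isometries $X_n:\C^k\to\C^n$ and numbers $\varepsilon_n\to0$ such that:
\begin{itemize}
\item[(a)] every entry of $X_nX_n^*-\frac knI$ has modulus at most $\varepsilon_nk/n$;
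\item[(b)] $\|Lx_*X_n\|_{HS}\le\sqrt k\,(\|L\delta_0\|+\varepsilon_n\|L\|)$ for every injection $x$ and every bounded convolution operator $L$ on $\ell^2(\Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ consist of $k$ columns of a Haar distributed unitary $n\times n$ matrix, and put $E=XX^*$. If $\phi$ is a real function of $X$ that is $1$-Lipschitz for the Hilbert--Schmidt norm, then
\[
\mathbb P(|\phi-\mathbb E\phi|>t)\le2e^{-cnt^2}
\]
with an absolute constant $c>0$; see \cite[Theorem 5.17]{Meckes}.

For a unit vector $y$, the function $\|X^*y\|$ is $1$-Lipschitz and has second moment $k/n$. Take $t$ to be a large multiple of $\sqrt{(\log n)/n}$. With probability tending to $1$, we get $\|X^*y\|^2=(1+o(1))k/n$ simultaneously for all the vectors $\delta_j$ and $(\delta_j+i^\nu\delta_l)/\sqrt2$, $j\ne l$. Polarization gives (a).

For (b), assume $\|L\|\le1$. The matrix $C=(Lx_*)^*Lx_*$ satisfies $0\le C\le I$ and $C_{jl}=a(x_j-x_l)$, where $\|a\|_2\le1$ and $a(0)=\|L\delta_0\|^2$. Partition the pairs $(j,l)$, $j\ne l$, according to the value of $x_j-x_l$. This partition is determined by the span of those vectors $\delta_j-\delta_l-\delta_{j'}+\delta_{l'}$ that are orthogonal to $(x_1,\dots,x_n)$. Hence at most $n^{4n}$ partitions occur.

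Fix one of them, and let
\[
\phi(X)=\sup_C\big(\|C^{1/2}X\|_{HS}-\sqrt{kC_{11}}\big),
\]
the supremum being over all $L$ and all $x$ with this partition. This function is $1$-Lipschitz. By the Cauchy--Schwarz inequality, $\operatorname{tr}(CE)\le kC_{11}+\Psi$, where
\[
\Psi^2=\sum_{\text{classes}}\Big|\sum_{(j,l)\text{ in the class}}E_{lj}\Big|^2 .
\]
So $\phi\le\Psi^{1/2}$. The distribution of $E$ is invariant under conjugation by diagonal unitaries, so distinct off-diagonal entries are orthogonal random variables. Hence $\mathbb E\Psi^2\le\mathbb E\|E\|_{HS}^2=k$ and $\mathbb E\phi\le k^{1/4}$.

Now take $t$ to be a large multiple of $\sqrt{\log n}$. With probability tending to $1$, we have $\phi\le k^{1/4}+t=o(\sqrt k)$ for all partitions at once. This is (b).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACKM} A. Aldroubi, C. Cabrelli, I. Krishtal, U. Molter: Dynamical sampling: a survey. La Matematica 5 (2026), Article 37; arXiv:2511.10769.
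\bibitem{AFK} G. Ascensi, H. G. Feichtinger, N. Kaiblinger: Dilation of the Weyl symbol and Balian--Low theorem. Trans. Amer. Math. Soc. 366 (2014).
\bibitem{AP} J. Ashbrock, A. M. Powell: Dynamical dual frames with an application to quantization. Linear Algebra Appl. 658 (2023).
\bibitem{BCHL1} R. Balan, P. G. Casazza, C. Heil, Z. Landau: Deficits and excesses of frames. Adv. Comput. Math. 18 (2003).
\bibitem{BCHL2} R. Balan, P. G. Casazza, C. Heil, Z. Landau: Density, overcompleteness, and localization of frames. II. Gabor systems. J. Fourier Anal. Appl. 12 (2006).
\bibitem{BSS} J. Batson, D. A. Spielman, N. Srivastava: Twice-Ramanujan sparsifiers. SIAM J. Comput. 41 (2012).
\bibitem{CDH} O. Christensen, B. Deng, C. Heil: Density of Gabor frames. Appl. Comput. Harmon. Anal. 7 (1999).
\bibitem{CH} O. Christensen, M. Hasannasab: Operator representations of frames: boundedness, duality, and stability. Integral Equations Operator Theory 88 (2017); arXiv:1704.08918.
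\bibitem{CH2} O. Christensen, M. Hasannasab: An open problem concerning operator representations of frames. arXiv:1705.00480.
\bibitem{CHP} O. Christensen, M. Hasannasab, F. Philipp: Frame properties of operator orbits. Math. Nachr. 293 (2020).
\bibitem{CRS} O. Christensen, N. Redhu, N. K. Shukla: Cyclic frames in finite-dimensional Hilbert spaces. arXiv:2508.17088.
\bibitem{Corso} R. Corso: Orbits of bounded bijective operators and Gabor frames. arXiv:2004.02152.
\bibitem{CT} T. M. Cover, J. A. Thomas: Elements of Information Theory, 2nd ed. Wiley, 2006.
\bibitem{Gr} K. Gr\"ochenig: Foundations of Time-Frequency Analysis. Birkh\"auser, 2001.
\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a, J. L. Romero: Deformation of Gabor systems. Adv. Math. 277 (2015).
\bibitem{KLS} R. Kyng, K. Luh, Z. Song: Four deviations suffice for rank 1 matrices. Adv. Math. 375 (2020); arXiv:1901.06731.
\bibitem{Man} V. Manuilov: On the $C^*$-algebra of matrix-finite bounded operators. arXiv:1807.11020.
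\bibitem{Meckes} E. S. Meckes: The Random Matrix Theory of the Classical Compact Groups. Cambridge University Press, 2019.
\end{thebibliography}

\end{document}
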